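\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title[Singular obstacle problems: a short proof]{A short proof of sharp regularity for singular obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Teymurazyan and Voskanyan showed that minimizers of
$$
\int_\Omega\left(\frac{|\nabla v|^p}{p}+(v-\varphi)^\gamma\right)dx,\qquad p\ge2,\quad 0<\gamma<1,
$$
above an obstacle $\varphi\in C^{1,\beta}$ are $C^{1,\tau}$ at the free boundary, with $\tau=\min\{\beta,\gamma/(p-\gamma)\}$. We give a proof that takes place in a single ball and needs no compactness, blow-up or gradient estimate. The resulting constant is independent of the minimizer, and one explicit example shows that $\tau$ is optimal for all values of the parameters.
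\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, and let $2\le p<\infty$, $0<\gamma<1$ and $0<\beta\le1$. Given an obstacle $\varphi\in C^{1,\beta}(\Omega)$ and a boundary datum $g\in W^{1,p}(\Omega)$, we consider functions $u\in\mathbb{K}$ such that
\begin{equation}\label{problem}
J(u)=\inf_{v\in\mathbb{K}}J(v),\qquad
J(v):=\int_\Omega\left(\frac{|\nabla v|^p}{p}+(v-\varphi)^\gamma\right)dx,
\end{equation}
where
$$
\mathbb{K}:=\left\{v\in W^{1,p}(\Omega):\ v\ge\varphi,\ v-g\in W^{1,p}_0(\Omega)\right\}.
$$
Away from the obstacle, such a minimizer solves
$$
\Delta_pu:=\Div(|\nabla u|^{p-2}\nabla u)=\gamma(u-\varphi)^{\gamma-1}.
$$
Two difficulties meet at the free boundary $\partial\{u>\varphi\}\cap\Omega$. The right hand side is unbounded there. Moreover, for $p>2$ the operator changes when the tangent plane of the obstacle is subtracted from $u$.

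For $\varphi\equiv0$ and $p=2$, the optimal class $C^{1,\frac{\gamma}{2-\gamma}}$ was found by Phillips \cite{P}; see also Giaquinta and Giusti \cite{GG}. A short proof in that case was recently given by Ma \cite{Ma}. It combines a preliminary H\"older estimate with the iteration of a dichotomy modelled on De Silva and Savin \cite{DS}. For general $p$ and no curved obstacle we refer to Leit\~ao, de Queiroz and Teixeira \cite{LQT} and to Alamri and Urbano \cite{AU}. For $C^{1,\beta}$ obstacles and a bounded right hand side, which includes the limiting case $\gamma=1$, the optimal growth is due to Andersson, Lindgren and Shahgholian \cite{ALS}, who treat small and large gradients separately.

The two difficulties were overcome together by Ara\'ujo, Teymurazyan and Voskanyan \cite[Theorem 6.2]{ATV}. Their theorem says that $u$ is $C^{1,\tau}$ at the free boundary, with
\begin{equation}\label{tau}
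\tau:=\min\left\{\beta,\frac{\gamma}{p-\gamma}\right\}.
\end{equation}
Their proof, the only one we know in this generality, starts from a local $C^{1,\alpha}$ theory for a family of functionals with Orlicz growth. Points with small gradient are then handled by compactness and iteration. Points with large gradient require a modified integrand, a blow-up and Liouville's theorem. Finally, the two regimes are matched.

\medskip

Here we prove the theorem directly (Theorem \ref{main}). We show that whenever $u(y)=\varphi(y)$ and $B_{2r}(y)\Subset\Omega$,
$$
\sup_{x\in B_r(y)}|u(x)-u(y)-\nabla u(y)\cdot(x-y)|
\le C\left([\nabla\varphi]_{C^{0,\beta}}\,r^{1+\beta}+r^{1+\frac{\gamma}{p-\gamma}}\right),
$$
where $C$ depends only on $n$, $p$ and $\gamma$. In particular, the dependence on $\|u\|_{L^\infty}$ present in \cite{ATV} is not needed.

There is one step for each difficulty. First, in any ball of radius $r\le1$, the minimizer is within $O(r^{1+\tau})$ of its $p$-harmonic replacement $h$ \emph{in the supremum norm}. This follows by truncating $u$ with vertical translates of $h$, and it disposes of the singular term. Second, $h$ minus an affine function obeys Harnack's inequality with a constant independent of the slope. The size of $\nabla\varphi$ therefore plays no role. Since the first estimate is pointwise, it can be evaluated at the contact point, and no iteration over scales is necessary.

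The tools are classical, and our contribution is the way they are combined. Subtracting the tangent plane of the obstacle and applying Harnack's inequality is the standard approach to the linear obstacle problem \cite{CK,C}. Comparison with a replacement, in integral norms, is used for singular potentials in \cite{GG,LQT,ATV,Ma,AU}. The level set argument is that of De Giorgi and Stampacchia, in the form found in \cite[Chapter 2, Lemma 5.1]{LU}. The viscosity interpretation of $p$-harmonic functions comes from \cite{JLM}, and it was used in \cite{APR}, following \cite{IS}, to obtain estimates that are uniform in the slope. The deepest result quoted in the proof is the Harnack inequality of Krylov and Safonov.

\medskip

The two steps occupy Sections \ref{s2} and \ref{s3}. Section \ref{s4} supplies the example for optimality and completes the main theorem. Section \ref{s5} is a complement, on which nothing else depends: the first step also gives the local $C^{1,\alpha}$ estimate of \cite{ATV}, with an improved exponent. The standard results we quote are stated in Appendix \ref{A}.

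\subsection*{Notations and assumptions}
Throughout, $u$ is a minimizer of \eqref{problem}. We write $B_r(y)$ for the open ball with center $y$ and radius $r$, $B_r:=B_r(0)$, $t_\pm:=\max\{\pm t,0\}$, and
$$
\theta:=\frac{p}{p-\gamma}=1+\frac{\gamma}{p-\gamma},\qquad L:=[\nabla\varphi]_{C^{0,\beta}(\Omega)}.
$$
The tangent plane $\ell_y(x):=\varphi(y)+\nabla\varphi(y)\cdot(x-y)$ satisfies
\begin{equation}\label{taylor}
|\varphi-\ell_y|\le Lr^{1+\beta}\quad\text{in }B_r(y)\subset\Omega.
\end{equation}
A $p$-harmonic function is a continuous weak solution of $\Delta_ph=0$. The \emph{$p$-harmonic replacement} of $u$ in a ball $B$ is the $p$-harmonic function $h$ with $h-u\in W^{1,p}_0(B)$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$, $p$ and $\gamma$.

\section{Comparison estimates}\label{s2}

The following lemma is the only place where the minimality of $u$ is used. The ball in it need not meet the free boundary.

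\begin{lemma}\label{comparison}
Let $h$ be the $p$-harmonic replacement of $u$ in $B=B_r(y)\Subset\Omega$, and let $\varepsilon:=Lr^{1+\beta}$. Then $h\ge\ell_y-\varepsilon$ in $B$, and
\begin{equation}\label{close}
h-Cr^{\theta}\le u\le h+2\varepsilon\quad\text{a.e. in }B.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{taylor}, $u\ge\varphi\ge\ell_y-\varepsilon$ in $B$. Affine functions are $p$-harmonic, so the comparison principle gives $h\ge\ell_y-\varepsilon$. In particular, $h+2\varepsilon\ge\varphi$ in $B$.

For $k\ge0$, let $v$ be either $\min\{u,h+k\}$ or $\max\{u,h-k\}$ in $B$, and let $v=u$ outside $B$. Then $u-v\in W^{1,p}_0(B)$, and a.e. in $B$
$$
\frac{|\nabla u|^p}{p}-\frac{|\nabla v|^p}{p}\ge|\nabla h|^{p-2}\nabla h\cdot\nabla(u-v)+c|\nabla(u-v)|^p.
$$
Indeed, at almost every point either $\nabla v=\nabla h$, and this is the convexity inequality \eqref{convexity}, or $\nabla v=\nabla u$, and both sides vanish. The first term on the right has integral zero, because $h$ is $p$-harmonic. If $v\ge\varphi$, then $J(u)\le J(v)$, and hence
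\begin{equation}\label{energy}
c\int_B|\nabla(u-v)|^p\,dx\le\int_B\big((v-\varphi)^\gamma-(u-\varphi)^\gamma\big)\,dx\le\int_B(v-u)_+^\gamma\,dx.
\end{equation}
The last inequality holds because $t\mapsto t^\gamma$ is increasing and subadditive.

The function $v=\min\{u,h+2\varepsilon\}$ lies above $\varphi$ and makes the right hand side of \eqref{energy} vanish. Thus $v=u$, which is the upper bound in \eqref{close}.

For the lower bound take $v=\max\{u,h-k\}\ge\varphi$, and set
$$
z_k:=v-u=(h-u-k)_+,\qquad I(k):=\int_Bz_k\,dx,\qquad m(k):=|B\cap\{z_k>0\}|.
$$
By \eqref{energy} and H\"older's inequality, $\int_B|\nabla z_k|^p\,dx\le CI^\gamma m^{1-\gamma}$. The Sobolev inequality in $W^{1,1}_0(B)$ and H\"older's inequality now give
$$
I\le Cm^{\frac1n}\int_B|\nabla z_k|\,dx\le Cm^{\frac1n+1-\frac1p}\left(I^\gamma m^{1-\gamma}\right)^{\frac1p},
$$
that is,
$$
I\le Cm^{1+\delta},\qquad\text{where }\delta:=\theta/n.
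$$
Since $I(k)=\int_k^\infty m(t)\,dt$, the function $I$ is Lipschitz and non-increasing, with $I'=-m$ a.e. Therefore $\big(I^{\delta/(1+\delta)}\big)'\le-c$ a.e. on $\{I>0\}$. If $I(k)>0$, integration over $(0,k)$ yields
$$
ck\le I(0)^{\frac{\delta}{1+\delta}}\le C|B|^\delta\le Cr^\theta.
$$
So $I(k)=0$ for $k>Cr^\theta$, which is the lower bound in \eqref{close}.
\end{proof}

\begin{corollary}\label{continuity}
The minimizer $u$ has a continuous representative, for which \eqref{close} holds at every point of $B$.
\end{corollary}

\begin{proof}
Redefine $u(x)$ as the upper limit, as $\rho\to0$, of the averages of $u$ over $B_\rho(x)$. This changes $u$ only on a null set. As $h$ is continuous, \eqref{close} now holds everywhere in $B$. Hence $\limsup_{x\to y}|u(x)-u(y)|\le2Lr^{1+\beta}+Cr^\theta$ for every $y\in\Omega$ and all small $r$, and we let $r\to0$.
\end{proof}

From now on $u$ denotes this representative. In particular, $u=\varphi$ on the free boundary.

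\section{Free boundary estimates}\label{s3}

Divided by $|\nabla h|^{p-2}$, the equation $\Delta_ph=0$ is uniformly elliptic in non-divergence form. This gives a condition on the Hessian alone, which survives the subtraction of any affine function. The next lemma makes this precise.

\begin{lemma}\label{harnack}
If $h$ is $p$-harmonic in $B_r(y)$, and $\ell$ is an affine function with $h\ge\ell$ in $B_r(y)$, then
$$
\sup_{B_{r/2}(y)}(h-\ell)\le C\big(h(y)-\ell(y)\big),
$$
where $C$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
We check the hypothesis of Theorem \ref{KS} for $w=h-\ell$ and $\Lambda=p-1$. Suppose that a quadratic polynomial $P$ touches $h-\ell$ from below at $x_0$, and that $\mathcal{M}^-(D^2P)>0$. For small $\eta>0$, the polynomial $Q:=P+\ell-\eta|x-x_0|^2$ still has $\mathcal{M}^-(D^2Q)>0$. The field $|\nabla Q|^{p-2}\nabla Q$ is $C^1$, and outside the null set $\{\nabla Q=0\}$ its divergence is
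$$
\Delta_pQ=|\nabla Q|^{p-2}\tr\big[(\mathbb{I}_n+(p-2)\,e\otimes e)D^2Q\big]\ge0,\qquad e:=\frac{\nabla Q}{|\nabla Q|},
$$
since the eigenvalues of $\mathbb{I}_n+(p-2)\,e\otimes e$ lie in $[1,p-1]$. Thus $Q$ is a weak subsolution. For small $\rho>0$ we have $Q+\eta\rho^2\le h$ on $\partial B_\rho(x_0)$, and hence in $B_\rho(x_0)$ by the comparison principle. This contradicts $Q(x_0)=h(x_0)$. The same argument, applied to $-h$ and $-\ell$, covers polynomials touching $-w$ from below.
\end{proof}

The growth estimate follows by putting the two lemmas together.

\begin{theorem}\label{growth}
If $y\in\Omega$ and $u(y)=\varphi(y)$, then $u$ is differentiable at $y$, with $\nabla u(y)=\nabla\varphi(y)$. Moreover, whenever $B_r(y)\Subset\Omega$,
\begin{equation}\label{estimate}
\sup_{x\in B_{r/2}(y)}|u(x)-u(y)-\nabla u(y)\cdot(x-y)|\le C\left(Lr^{1+\beta}+r^\theta\right).
\end{equation}
\end{theorem}

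\begin{proof}
Let $h$ and $\varepsilon$ be as in Lemma \ref{comparison}. The function $w:=h-(\ell_y-\varepsilon)$ is non-negative in $B_r(y)$. Since $\ell_y(y)=u(y)$, the lower bound in \eqref{close} gives $w(y)\le\varepsilon+Cr^\theta$. By \eqref{taylor}, the upper bound in \eqref{close} and Lemma \ref{harnack},
$$
-\varepsilon\le u-\ell_y\le w+\varepsilon\le C(\varepsilon+r^\theta)\quad\text{in }B_{r/2}(y).
$$
As $\varepsilon+r^\theta=o(r)$ when $r\to0$, the plane $\ell_y$ is tangent to $u$ at $y$, and \eqref{estimate} follows.
\end{proof}

\section{Sharp regularity}\label{s4}

It remains to see that neither power in \eqref{estimate} can be raised. A single one-dimensional example exhibits both. Since $J$ is not convex, we verify its minimality with Young's inequality, in the manner of Modica and Mortola \cite{MM}.

\begin{lemma}\label{example}
Let $\Omega=(-1,1)^n$, $p':=p/(p-1)$ and $c_0:=(p'\theta^{-p})^{1/(p-\gamma)}$. Set
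$$
\varphi(x):=-(x_1)_-^{1+\beta},\qquad w_0(x):=c_0(x_1)_+^{\theta},\qquad g:=\varphi+w_0.
$$
Then $u=g$ is a minimizer of \eqref{problem}.
\end{lemma}

\begin{proof}
The function $s:=\partial_1\varphi=(1+\beta)(x_1)_-^\beta$ is non-negative, is non-increasing in $x_1$, and vanishes for $x_1\ge0$. The choice of $c_0$ gives $(\partial_1w_0)^p=p'w_0^\gamma$. For every $b\in\R$,
$$
|s+b|^p\ge s^p+ps^{p-1}b+b_+^p.
$$
This is convexity when $b\le0$. When $b>0$, it follows by integrating in $b$ the inequality $(s+b)^{p-1}\ge s^{p-1}+b^{p-1}$.

Let $v\in\mathbb{K}$, $w:=v-\varphi\ge0$ and $\Phi(t):=\int_0^t(p'\zeta^\gamma)^{1/p'}d\zeta$. Taking $b=\partial_1w$ and using Young's inequality, we get
\begin{align*}
\frac{|\nabla v|^p}{p}+w^\gamma
&\ge\frac{s^p}{p}+s^{p-1}\partial_1w+\frac{(\partial_1w)_+^p}{p}+w^\gamma\\
&\ge\frac{s^p}{p}+s^{p-1}\partial_1w+\partial_1\big(\Phi(w)\big),
\end{align*}
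with equality throughout when $w=w_0$. On almost every segment of $\Omega$ parallel to the $x_1$-axis, $w$ is absolutely continuous and has end values $0$ and $c_0$. Along such a segment the last term has integral $\Phi(c_0)$, whatever $v$ is, while
$$
\int_{-1}^1s^{p-1}\partial_1w\,dx_1=-\int_{-1}^1w\,\partial_1(s^{p-1})\,dx_1\ge0,
$$
again with equality when $w=w_0$. Hence $J(v)\ge J(g)$.
\end{proof}

We arrive at the main theorem of \cite{ATV}.

\begin{theorem}\label{main}
Let $p\in[2,\infty)$, $\gamma\in(0,1)$, $\beta\in(0,1]$, $\varphi\in C^{1,\beta}(\Omega)$ and $g\in W^{1,p}(\Omega)$, and let $u$ be a minimizer of \eqref{problem}. Given $\Omega'\Subset\Omega$, set $r_0:=\min\{1,\frac12\dist(\Omega',\partial\Omega)\}$. Then $u$ is differentiable at every $y\in\partial\{u>\varphi\}\cap\Omega'$, and for $0<r<r_0$,
$$
\sup_{x\in B_r(y)}|u(x)-u(y)-\nabla u(y)\cdot(x-y)|<C(1+L)\,r^{1+\tau},
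$$
where $\tau=\min\{\beta,\frac{\gamma}{p-\gamma}\}$ and $C$ depends only on $n$, $p$ and $\gamma$. For each choice of $n$, $p$, $\gamma$ and $\beta$, the exponent $\tau$ is optimal.
\end{theorem}

\begin{proof}
The estimate is Theorem \ref{growth} in the ball $B_{2r}(y)$, since $r<1$ and $1+\tau=\min\{1+\beta,\theta\}$. For the minimizer of Lemma \ref{example}, the origin is a free boundary point, $u(0)=0$, $\nabla u(0)=0$, and for $0<r<1$,
$$
\sup_{B_r}|u|=\max\{r^{1+\beta},c_0r^\theta\}\ge\min\{1,c_0\}\,r^{1+\tau}.
$$
So the estimate fails with any larger exponent, whatever the constant.
\end{proof}

\section{Local $C^{1,\alpha}$ estimates}\label{s5}

Lemma \ref{comparison} holds in every ball, so it also controls $u$ away from the free boundary. Fix any $\sigma\in(0,1)$ for which all $p$-harmonic functions in $B_1$ satisfy
\begin{equation}\label{sigma}
\|h\|_{C^{1,\sigma}(B_{1/2})}\le C\|h\|_{L^\infty(B_1)}.
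\end{equation}
Such exponents exist \cite{E,D}. In this section constants may also depend on $\sigma$.

\begin{lemma}\label{tilted}
If $h$ is $p$-harmonic in $B_1$ and $\ell$ is affine, then
$$
[\nabla h]_{C^{0,\sigma}(B_{1/4})}\le C\|h-\ell\|_{L^\infty(B_1)}.
$$
\end{lemma}

\begin{proof}
For constant $\ell$ this follows from \eqref{sigma}. Otherwise we may normalize so that $\ell(x)=a\cdot x$ with $|a|=1$. Let $w:=h-\ell$ and $M:=\|w\|_{L^\infty(B_1)}$. By \eqref{sigma}, $\|w\|_{C^{1,\sigma}(B_{1/2})}\le C(1+M)$. This suffices when $M\ge M_0$, for any fixed $M_0\in(0,1)$.

If $M<M_0$ and $M_0$ is small, interpolation gives $|\nabla w|\le CM^{\sigma/(1+\sigma)}\le\frac12$ in $B_{1/2}$. With $F(\xi):=|\xi|^p/p$, we have
$$
\Div(A\nabla w)=0\quad\text{in }B_{1/2},\qquad A:=\int_0^1D^2F(a+t\nabla w)\,dt.
$$
Since $F$ is smooth and uniformly convex on $\overline{B_{1/2}(a)}$, the matrix $A$ is uniformly elliptic and $\|A\|_{C^{0,\sigma}(B_{1/2})}\le C$. Theorem \ref{schauder} gives the claim.
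\end{proof}

\begin{theorem}\label{local}
If $0<\alpha\le\tau$ and $\alpha<\sigma$, then every minimizer of \eqref{problem} belongs to $C^{1,\alpha}_{\loc}(\Omega)$.
\end{theorem}

\begin{proof}
Let $y\in\Omega'\Subset\Omega$, let $r_0$ be as in Theorem \ref{main}, and for $r\le r_0$ set
$$
E(r):=\inf\big\{\|u-\ell\|_{L^\infty(B_r(y))}:\ \ell\text{ affine}\big\}.
$$
By Lemma \ref{comparison}, the replacement $h$ of $u$ in $B_r(y)$ satisfies $|u-h|\le C(1+L)r^{1+\alpha}$. Approximating $u$ by the tangent plane of $h$ at $y$ and rescaling Lemma \ref{tilted}, we obtain
$$
E(\lambda r)\le C\lambda^{1+\sigma}E(r)+C(1+L)r^{1+\alpha},\qquad0<\lambda\le\tfrac14.
$$
Fix $\lambda$ with $C\lambda^{\sigma-\alpha}\le\frac12$. The numbers $e_j:=(\lambda^jr_0)^{-1-\alpha}E(\lambda^jr_0)$ satisfy $e_{j+1}\le\frac12e_j+C(1+L)\lambda^{-1-\alpha}$. Also, $e_0$ is bounded independently of $y\in\Omega'$, because $u$ is continuous. Hence $E(r)\le Kr^{1+\alpha}$ for all $r\le r_0$, with $K$ independent of $y\in\Omega'$. This is Campanato's characterization of $C^{1,\alpha}_{\loc}$ \cite{Cam}.
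\end{proof}

In \cite[Theorem 3.1]{ATV} this conclusion is reached under the additional restriction $\alpha\le\beta/(p-1)$.

\appendix
\section{Known results}\label{A}

For $p\ge2$ there is $c=c(p)>0$ such that
\begin{equation}\label{convexity}
\frac{|\xi|^p}{p}-\frac{|\zeta|^p}{p}\ge|\zeta|^{p-2}\zeta\cdot(\xi-\zeta)+c|\xi-\zeta|^p\qquad\text{for all }\xi,\zeta\in\R^n;
\end{equation}
see \cite[Lemma 4.2]{L}. The existence and continuity of replacements and the comparison principle can be found in \cite[Chapter 3]{HKM}.

\begin{theorem}
Let $B$ be a ball and $f\in W^{1,p}(B)$. There is a unique weak solution $h\in f+W^{1,p}_0(B)$ of $\Delta_ph=0$, and it is continuous in $B$. If $Q\in W^{1,p}(B)$ satisfies $\Delta_pQ\ge0$ weakly and $(Q-h)_+\in W^{1,p}_0(B)$, then $Q\le h$ a.e. in $B$.
\end{theorem}

Next is the Krylov--Safonov Harnack inequality in its viscosity form \cite[Theorem 4.3]{CC}, written for balls instead of cubes. For $\Lambda\ge1$ and a symmetric matrix $X$, Pucci's minimal operator is
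$$
\mathcal{M}^-(X):=\min\{\tr(AX):\ A=A^T,\ \mathbb{I}_n\le A\le\Lambda\mathbb{I}_n\},
$$
where $\mathbb{I}_n$ is the identity matrix. We say that $P$ touches $w$ from below at $x_0$ if $P\le w$ near $x_0$ and $P(x_0)=w(x_0)$.

\begin{theorem}\label{KS}
Let $w\ge0$ be continuous in $B_r(y)$. Assume that $\mathcal{M}^-(D^2P)\le0$ for every quadratic polynomial $P$ that touches $w$ or $-w$ from below at some point of $B_r(y)$. Then $\sup_{B_{r/2}(y)}w\le Cw(y)$, with $C$ depending only on $n$ and $\Lambda$.
\end{theorem}

The Schauder estimate \cite[Theorem 8.32]{GT} is needed only in Section \ref{s5}.

\begin{theorem}\label{schauder}
Let $0<\sigma<1$, and let $w\in C^{1,\sigma}(B_{1/2})$ be a weak solution of $\Div(A\nabla w)=0$, where $A\ge\mu\mathbb{I}_n$ and $\|A\|_{C^{0,\sigma}(B_{1/2})}\le1/\mu$ for some $\mu>0$. Then $\|w\|_{C^{1,\sigma}(B_{1/4})}\le C\|w\|_{L^\infty(B_{1/2})}$, with $C$ depending only on $n$, $\sigma$ and $\mu$.
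\end{theorem}

\end{document}
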